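# Quasi-modularity of the Local Height Probabilities of the $A_{N-1}^{(1)}$ Face Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the restricted $A_{N-1}^{(1)}$ face model in regime III, at a level prime to $N$. We prove that the low temperature expansion of the probability of *every* local configuration is a quasi-modular function, that is, a rational function of theta constants and their derivatives. It is a linear combination of one-point probabilities, with quasi-modular coefficients independent of the ground state. The main step is to show that the elliptic $q$-KZ equation is quasi-unipotent along a period, by means of central elements of a double affine Hecke algebra. The relation between the lattice model and the $q$-KZ equation is proved order by order in the temperature.

## 1 Introduction

Elliptic quantum groups were developed in order to solve elliptic lattice models by representation theory. Kojima and Konno [KK] realized the face type algebra ${\cal B}_{q,\lambda}(\widehat{\mathfrak{sl}}_N)$ by Drinfeld currents, and obtained from it the vertex operators of the $A_{N-1}^{(1)}$ face model [JMO1]. A principal goal of this analysis is the calculation of correlation functions.

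For a single height, the answer goes back to Andrews, Baxter and Forrester [ABF] and Jimbo, Miwa and Okado [JMO2]. It is a modular function built from branching functions.

For several heights much less is known. The corner transfer matrix method leads to difference equations [FJMMN]. Lukyanov and Pugai [LP] solved them for $N=2$ by multiple integrals, whose dimension grows with the number of sites. Asai, Jimbo, Miwa and Pugai [AJMP] extended the free field construction to all $N$, leaving open the passage to the restricted model. Closed evaluations are known for the Ising model [MPW], for the XXZ chain [BJMST], and at short distances for the critical $N=2$ face models [FW, WGKF] and the $\mathfrak{sl}_3$ chain [BHN].

In this paper we show that the modularity of the one-point function extends to all local probabilities, in every rank, when the level is prime to $N$ (Theorem 2.2). All of them are rational functions of $\sqrt{\mathsf K}$ and $\mathsf E$, where $\mathsf K,\mathsf E$ are the complete elliptic integrals, with coefficients algebraic in the modulus. Thus the kind of formula familiar from the Ising model holds for infinitely many interacting models in each rank.

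The proof has three parts.

1. Using Baxter's $Z$-invariance [B1], we attach a solution of the $q$-KZ equation to each ground state. These solutions span all solutions regular in the physical domain.
2. After $r$ steps, where $r$ is the period of the weights, the $q$-KZ equation returns to itself. We prove that the resulting period matrices are quasi-unipotent. They are elliptic analogues of the $p$-curvature operators studied in [EV, KS, MV, TV] for differential, rational and trigonometric equations.
3. It follows that the solutions are combinations of theta series and their derivatives. Their coefficients are then fixed by linear algebra.

Our probabilities are the thermodynamic limits of low temperature expansions. We do not study the convergence of finite volume measures at a fixed temperature. The coprimality is used only through Section 4, and we make no claim without it.

Section 2 defines the model, states the main theorem and proves locality. Section 3 treats the $q$-KZ equation, and Section 4 its period matrices. Section 5 completes the proof. Appendix A estimates the weights, and Appendix B proves the one-point formula in our setting.

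## 2 The $A_{N-1}^{(1)}$ Face Model

### 2.1 Notations

Fix $N,\ell\ge2$ and put $r=N+\ell$. Let $\epsilon_1,\dots,\epsilon_N$ be orthonormal and $\bar\epsilon_\mu=\epsilon_\mu-\frac1N\sum_\nu\epsilon_\nu$. Let $P$ and $Q$ be the weight and root lattices. Put $\Lambda_j=\bar\epsilon_1+\dots+\bar\epsilon_j$ for $j\in\mathbb Z/N$, and $\rho=\sum_j\Lambda_j$. With $a_{\mu\nu}=\langle a,\epsilon_\mu-\epsilon_\nu\rangle$, the set of heights is
$$P_r=\{a\in P:\ a_{12},\dots,a_{N-1,N}\ge1,\ a_{1N}\le r-1\}.$$
A *step* with *label* $\mu$ is a pair of heights $a\to a+\bar\epsilon_\mu$. A path is a sequence of steps.

Let $\mathbb F$ be the field of series $\sum c_\gamma x^\gamma$ with complex coefficients and rational exponents tending to $+\infty$. It is algebraically closed, and complete for the valuation ${\rm val}$. We write $f\equiv g$ if ${\rm val}(f-g)>0$.

We also use series $\sum_\lambda c_\lambda x^{\langle\lambda,u\rangle}$, with $c_\lambda\in\mathbb F$ and $\lambda$ in a rational lattice. Such a series *converges* at a real point $u$ if ${\rm val}\,c_\lambda+\langle\lambda,u\rangle\to\infty$. If it converges on an open set, it is determined by its values at a dense set of rational points there, since one term dominates near a generic point.

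**Definition 2.1 (Quasi-modular functions).** Let $\mathcal K\subset\mathbb F$ be the field generated over $\mathbb C$ by the series
$$\sum_{n\in\mathbb Z}n^kx^{\alpha(n+\beta)^2}\qquad(k\ge0,\ \alpha\in\mathbb Q_{>0},\ \beta\in\mathbb Q).$$

By passing to an orthogonal sublattice, one sees that $\mathcal K$ contains all theta series of positive definite rational quadratic forms, with rational shifts and polynomial coefficients.

We set
$$\Theta(z)=\sum_n(-1)^nx^{rn(n-1)}z^n,\qquad [u]=x^{(u-r/2)^2/r}\,\Theta(x^{2u}).$$
Then $[-u]=[u+r]=-[u]$, and $[u]\in\mathcal K$ for rational $u$.

### 2.2 Boltzmann weights and the main theorem

Consider a path $a\to b\to d$ with labels $\mu,\nu$. Let $s\in\{1,\dots,r-1\}$ be the residue of $a_{\mu\nu}$ modulo $r$ if $\mu\ne\nu$, and put $s=r-1$ if $\mu=\nu$. The weight of the face bounded by $a\to b\to d$ and $a\to b'\to d$ is
$$W^{a,d}_{b,b}(t)=\frac{[s+t]}{[s]},\qquad W^{a,d}_{b,b'}(t)=\frac{[t]}{[1]}\frac{\sqrt{[s+1][s-1]}}{[s]}\quad(b'\ne b).\tag{2.1}$$
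Let $W_i(t)$ be the corresponding operator on functions of paths $(a_0,a_1,\dots)$. It changes only $a_i$. Put
$$D_a=\prod_{\mu<\nu}[a_{\mu\nu}],\qquad h(p)=\prod_{(a\to a+\bar\epsilon_\mu)\in p}\ \prod_{\nu\neq\mu}\bigl|[a_{\mu\nu}]\bigr|^{1/2},$$
where $|[n]|$ means that $n$ is replaced by its residue in $(0,r)$. The off-diagonal entries of $h^{-1}W_ih$ are $[t][s\pm1]/([1][s])$, so they contain no square roots.

We use the following known relations [JMO1, JKMO]; see also [AJMP, §2].
$$W_i(t)W_{i+1}(t+t')W_i(t')=W_{i+1}(t')W_i(t+t')W_{i+1}(t),\qquad W_i(t)W_i(-t)=\frac{[1+t][1-t]}{[1]^2},\tag{2.2}$$
$$\sum_dD_d\,W^{a,d}_{b,b'}(t)\,W^{a',d}_{b,b'}(N-t)=\delta_{aa'}\frac{[t][N-t]}{[1]^2}\frac{D_bD_{b'}}{D_a},\tag{2.3}$$
$${\rm Det}_0\,W_N(t+N-1)\cdots W_2(t+1)W_1(t)=\frac{[1-t][t+1]\cdots[t+N-1]}{[1]^N}\,{\rm Det}_1.\tag{2.4}$$
Relation (2.3) also holds with the upper indices transposed. In (2.4), ${\rm Det}_j$ maps functions of $(N+1)$-step paths to functions of steps $a_0\to a_1$. It sums over the closed $N$-step paths $p$ inserted at $a_j$, with weight $h(p)/D_{a_j}$. This is the $N$-fold antisymmetric fusion. Its scalar is found, for generic heights, on a path whose first two labels agree, where only one term contributes.

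Fix a rational $t$ with $0<t<N/2$. The weights are positive when $t<1$. Orient the edges of $\mathbb Z^2$ in the coordinate directions. For $\xi\in P_{r-1}$, the *ground state* $\xi$ has height $\xi+\Lambda_{i+j}$ at the site $(i,j)$. The other ground states are translates of these.

Let $\mathcal E$ be an event depending on finitely many heights. We define $\mathbb P_\xi(\mathcal E)$ as the limit in $\mathbb F$ of its probability in large boxes whose boundary heights are those of $\xi$. The limit exists by Section 2.4. We write $\mathbb P_\xi(a)$ for the probability of height $a$ at the origin.

**Theorem 2.2.** *Assume $\gcd(N,\ell)=1$. For every local event $\mathcal E$ there are $c_a\in\mathcal K$, independent of $\xi$, such that*
$$\mathbb P_\xi(\mathcal E)=\sum_{a\in P_{r-1}}c_a\,\mathbb P_\xi(a).$$
*Moreover, $\mathbb P_\xi(\mathcal E)\in\mathcal K$.*

The generators of $\mathcal K$ are combinations of derivatives of theta constants of weights $1/2$ and $3/2$. So every element of $\mathcal K$ is a rational function of $\theta_3=\sqrt{2\mathsf K/\pi}$ and the Eisenstein series $E_2$, with modular functions as coefficients. In particular $\mathcal K$ has transcendence degree three. It is also closed under $x\,d/dx$. This gives the following.

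**Corollary 2.3.** *Assume $\gcd(N,\ell)=1$. Each $\mathbb P_\xi(\mathcal E)$ converges for small $x$, and continues meromorphically to the half-plane ${\rm Re}\log x<0$. It is a rational function of $\sqrt{\mathsf K}$ and $\mathsf E$, with coefficients algebraic in the modulus. It satisfies an algebraic differential equation of order at most three in $\log x$. Any four local probabilities are algebraically dependent.*

### 2.3 Arrangements of lines

We pass to the dual picture. A line of *rapidity* $u\in\mathbb Q/N\mathbb Z$ has unit normal ${\bf e}(u)=e^{2\pi iu/N}$. Heights sit in the regions, and crossing the line in the direction ${\bf e}(u)$ is a step. A half-line of rapidity $u$ runs in the direction $-i{\bf e}(u)$.

An *arrangement* is a finite set of lines and half-lines without triple crossings. Each half-line starts either on the boundary of a distinguished disc, the *hole*, or at a *star*. A star is a point emitting $N$ half-lines of rapidities $u,u+1,\dots,u+N-1$. Crossings and stars are called *tiles*. The weights are as follows.

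- A crossing of rapidities $u$ and $u+t$, with $0<t<N/2$, has weight $W^{a,d}_{b,b'}(t)/\sqrt{D_bD_{b'}}$.
- A star surrounded by the closed path $p=(a_i)$ has weight $h(p)/\prod_{i=1}^N\sqrt{D_{a_i}}$.
- A bounded region has weight $D_a$, or $\sqrt{D_a}$ if it touches the hole.

On the square lattice the factors $D_a$ cancel.

**Lemma 2.4 ($Z$-invariance).** *Moving a line parallel to itself across a crossing preserves the partition function. Moving it across a star multiplies the partition function by a non-zero constant, provided the rapidity differences are not in $\frac12\mathbb Z$.*

*Proof.* If the three normals lie in a half-plane, the first move is (2.2). Otherwise, apply (2.2) with parameters $t,t',t+t'$, and invert the face with parameter $t+t'>N/2$ on both sides by (2.3). For a star, use (2.4) with $0<t<1$, and invert by (2.3) the faces whose parameter exceeds $N/2$. Q.E.D.

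We now normalize the weights. Put
$$\psi(a)=\frac{|a|^2}{2r}-\frac{\langle\rho,a\rangle}{N}.$$
Measure angles so that a full turn is $N$. At a crossing, the regions $a,d$ have exterior angle $t$, and $b,b'$ have exterior angle $N/2-t$. At a star every exterior angle is $N/2-1$.

Multiply each tile weight by $x^{2\theta\psi(a)}$ for each of its corners, $\theta$ being the exterior angle. Multiply each region weight by $x^{-2N\psi(a)}$, or by $x^{-N\psi(a)}$ if the region touches the hole. These factors cancel on bounded regions away from the hole. We also rescale by powers of $x$ that do not depend on the heights.

Put $\zeta=x^{2t/N}$, and let $k\in\{1,\dots,N\}$ be the residue of $\nu-\mu$ modulo $N$. Apart from the normalized factor $(D_bD_{b'})^{-1/2}$, a crossing now has weight
$$\widehat W_{b,b}=\zeta^{k-1}\frac{\Theta(x^{2s}\zeta^N)}{\Theta(x^{2s})},\qquad \widehat W_{b,b'}=x\zeta^{-1}\,\frac{\Theta(\zeta^N)\sqrt{\Theta(x^{2s+2})\Theta(x^{2s-2})}}{\Theta(x^2)\Theta(x^{2s})}.\tag{2.5}$$

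Give each region an *index* $j\in\mathbb Z/N$, equal to $0$ on a base region and increasing by one at each step. The ground state $\xi$ has heights $\xi+\Lambda_j$. A step with label $\mu$ from a region of height $a$ and index $j$ has *type* $(a-\Lambda_{\mu-1},\ \mu-1-j)$. A tile is *regular* if all the steps around it have the same type. In the ground state $\xi$, every step has type $(\xi,0)$.

**Lemma 2.5.** *The normalized weights of regions and of regular tiles are $\equiv1$. All other tiles have valuation at least $c>0$. The constant $c$ is uniform as long as the crossing parameters stay in a compact subset of $(0,N/2)$.*

This lemma and (2.5) are proved in Appendix A.

### 2.4 Locality

Let $B$ be a compact convex set, containing the hole if there is one. A *frame of depth $L$* consists of finitely many families of $L$ parallel lines. Each family lies on one side of $B$, and the outermost lines bound a polygon $\Pi\supset B$.

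Give the unbounded regions the heights of the ground state $\xi$. Let $Z(\alpha)$ be the normalized partition function under a condition $\alpha$ on the heights of the regions meeting $B$. If the ground state satisfies a condition $\alpha_0$, then $Z(\alpha_0)\equiv1$.

**Lemma 2.6.** *Suppose two arrangements contain the same frame of depth $L$ and coincide in $\Pi$. Then their ratios $Z(\alpha)/Z(\alpha_0)$ differ by an element of valuation at least $cL/2$.*

*Proof.* We use the disagreement argument of [vdB]. Expand $Z(\alpha)Z'(\alpha_0)-Z(\alpha_0)Z'(\alpha)$ over pairs of configurations. Call a region in $\Pi$ *good* if it has its ground state height in both.

Suppose a closed chain of adjacent good regions in $\Pi$ surrounds $B$. Exchange the two configurations inside the outermost such chain. This involution preserves the weight, so these terms cancel.

Otherwise, a chain of bad regions, consecutive ones meeting at a tile, joins $B$ to the boundary of $\Pi$. It touches all $L$ lines of some family. Far away, the steps across such a line have type $(\xi,0)$, and regular tiles transmit the type along the line. Hence each of the $L$ lines carries an irregular tile in one of the two configurations. A tile lies on at most two frame lines. Q.E.D.

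Call a frame *generic* if its rapidities do not differ from the other rapidities present by elements of $\frac12\mathbb Z$.

**Proposition 2.7.** *Add to an arrangement a generic frame of depth $L$ with fixed directions. Then $Z(\alpha)/Z(\alpha_0)$ converges as $L\to\infty$. The limit is independent of the frames, and depends only on the part of the arrangement in an arbitrarily small neighbourhood of $B$.*

*Proof.* Take two mutually generic frames of depth at least $L$, the second far outside the polygon of the first. By Lemma 2.6, the second can be omitted with an error of valuation $\geq cL/2$. By Lemma 2.4, we may instead slide the lines, never across $B$, until the first frame is far outside the second. Now the first can be omitted. This proves convergence and independence. A frame with many directions fits into any neighbourhood of $B$, so Lemma 2.6 gives the last assertion. Q.E.D.

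A large box of the square lattice contains a frame of its own, so a generic frame can be added far outside it with a small error. Hence $\mathbb P_\xi(\mathcal E)$ exists. It can be computed in any arrangement that agrees with the square lattice near the sites on which $\mathcal E$ depends.

## 3 The $q$-KZ Equation

### 3.1 Regular solutions

Let $m=\delta N\ge3$. We consider functions of $u=(u_1,\dots,u_m)$ and of closed paths $p=(a_0,\dots,a_m=a_0)$ with labels $\mu_1,\dots,\mu_m$. Put
$$t_i=u_{i+1}-u_i\quad(1\le i<m),\qquad t_0=u_1+N-u_m,\qquad \mathfrak A=\{u:\ \text{all }t_i\ge0\}.$$
The reflections $\sigma_i$ in the walls $t_i=0$ of the alcove $\mathfrak A$ generate the affine Weyl group. The $q$-KZ equation is
$$\bar G(\sigma_iu)=\bar R_i(t_i)\bar G(u),\qquad \bar R_i(t)=\frac{[1]}{[1-t]}W_i(t)\qquad(i\in\mathbb Z/m).\tag{3.1}$$
Up to gauge, $\bar R(t)$ is the matrix $\bar R(-t,s)$ of [KK], with $q=x$.

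Put $\alpha=(r-1)(N-1)/(rN)$, and define $G$ by
$$\bar G(p;u)=x^{\frac\alpha N\sum_{i<j}(u_j-u_i)(N-u_j+u_i)\,-\,2\sum_it_i\psi(a_i)}\;G(p;u).\tag{3.2}$$
The first sum in the exponent changes by $-2Nt_i$ under $\sigma_i$. With the normalization computed in Appendix A, (3.1) becomes
$$G(\sigma_iu)=R_i(t_i)G(u),\qquad R_i(t)=\frac{\Theta(x^2)}{\Theta(x^2\zeta^{-N})}\widehat W_i(t).\tag{3.3}$$

**Definition 3.1 (Regular solutions).** Let $\mathcal S$ be the $\mathbb F$-space of all $G$ with the following properties.

1. Each $G(p;u)=\sum_\lambda c_\lambda x^{\langle\lambda,u\rangle}$ converges on $\mathfrak A$.
2. The exponents satisfy $\sum_i\lambda_i=0$ and $\lambda_i\in\frac2N(i-\mu_i)+2\mathbb Z$.
3. For each $i$, (3.3) holds as an identity of series. Both sides converge on the wall $t_i=0$.

### 3.2 Solutions from the lattice

Let $m$ half-lines of rapidities $u_1,\dots,u_m$ leave a hole in this cyclic order, without crossing. Let $Z(p)$ be the partition function with heights $p$ around the hole, the region $a_0$ having index $0$. Let $p_\xi$ be the path $(\xi+\Lambda_i)_i$.

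**Proposition 3.2.** *For each $\xi\in P_{r-1}$ there is $G_\xi\in\mathcal S$ with $G_\xi(p;u)\equiv\delta_{p,p_\xi}$ on $\mathfrak A$. At every rational $u\in\mathfrak A$, the vector $\bar G_\xi(\cdot\,;u)$ is proportional to the limit of the ratios $Z(p)/Z(p_\xi)$ formed with the original weights.*

*Proof. Step 1: analyticity.* Let $\widehat G(p;u)$ be the limit of $Z(p)/Z(p_\xi)$ with normalized weights. The exterior angles of the region $a_i$ sum to $N/2+t_i$. So the normalization multiplies $Z(p)$ by $x^{2\sum t_i\psi(a_i)}$ up to a scalar, as in (3.2).

Near any point of $\mathfrak A$, choose a frame of tightly spaced lines close to the hole, with directions transversal to the half-lines and corners away from them. The combinatorics inside $\Pi$ is then constant for $u$ in a neighbourhood independent of $L$. This includes points slightly outside $\mathfrak A$. By (2.5) and Lemma 2.6, $\widehat G$ is given there by a convergent series $\equiv\delta_{p,p_\xi}$. These series agree on overlaps, so there is a single series, convergent near $\mathfrak A$.

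Rotating the whole picture shows that $\sum\lambda_i=0$. By (2.5), each crossing on the $i$-th half-line contributes a power of $x^{2u_i/N}$ congruent modulo $N$ to the outward change of the second component of the type. This component is $\mu_i-i$ at the hole and $0$ at infinity. Hence condition 2 holds.

*Step 2: the equation up to scalars.* Let $t_i>0$ be small. For the rapidities $\sigma_iu$, two adjacent half-lines cross. Enlarge the hole so that it contains this crossing. Proposition 2.7 shows that $\widehat G(\sigma_iu)$ is proportional to $\widehat W_i(t_i)\widehat G(u)$. Thus
$$\widehat G(\sigma_iu)=e^{f_i(u)}R_i(t_i)\widehat G(u),\qquad e^{-f_i}=(R_i\widehat G)(p_\xi).$$
Here $f_i$ converges and has positive valuation on the $i$-th wall, and its exponents lie in $2\mathbb Z^m$.

*Step 3: removing the scalars.* By (2.2), the $f_i$ extend to a cocycle $f_{ww'}(u)=f_w(w'u)+f_{w'}(u)$ of the affine Weyl group, with values in formal series. Translations act on each mode $\lambda\neq0$ by a non-trivial character. The mode $\lambda=0$ gives a homomorphism to $\mathbb F$, which vanishes because the group is generated by involutions. Therefore $f_w(u)=f(u)-f(wu)$ for a formal series $f$ without constant term.

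To estimate the $\lambda$-term of $f$, start at a vertex of $\mathfrak A$ where $\langle\lambda,u\rangle$ is minimal. Follow a gallery of alcoves along the ray in the direction $-\lambda$. The $\lambda$-term of $f$ is the sum of the $\lambda$-terms of the transported $f_i$, one for each face crossed.

Each of these faces contains a point of the ray. At that point $\langle\lambda,u\rangle$ is at most its minimum on $\mathfrak A$. So the valuation of each summand on $\mathfrak A$ is at least the minimal valuation, on its own wall, of a term of some $f_i$ whose exponent is a permutation of $\lambda$. This bound is positive and tends to infinity with $\lambda$.

Hence $f$ converges on $\mathfrak A$ with positive valuation, and we take $G_\xi=e^f\widehat G$. Q.E.D.

### 3.3 Completeness

**Theorem 3.3.** *The $G_\xi$, $\xi\in P_{r-1}$, form a basis of $\mathcal S$.*

*Proof.* They are linearly independent. It is enough to show that for $0\ne G\in\mathcal S$, some $G(p_\xi)$ has a non-zero constant term.

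Let $v_0$ be the least valuation of a term of $G$ at a point of $\mathfrak A$. It is attained at a vertex, say where $t_{i_0}=N$. Call the finitely many terms attaining it there *leading*. The valuation of a leading term is the affine function $v_0+\sum_in_it_i$, with all $n_i\ge0$ and $n_{i_0}=0$.

Let $i\ne i_0$, and let $k_i$ be the number $k$ for the labels $\mu_i,\mu_{i+1}$. At our vertex, $R_i$ is the diagonal matrix $\zeta^{k_i-1}$ up to terms of positive valuation. So (3.3) produces another leading term on the same path, in which only $n_i$ has changed, to
$$n_i'=n_{i-1}+n_{i+1}-n_i-\tfrac2N(k_i-1).$$
Choose a leading term with $\sum n_i$ minimal. Then $n_i'\geq n_i$, that is,
$$n_{i-1}+n_{i+1}-2n_i\ge\tfrac2N(k_i-1)\ge0\qquad(i\neq i_0).$$
A non-negative convex sequence vanishing at both ends is zero. Thus $\lambda=0$ and all these $k_i$ equal $1$. Condition 2 gives $\mu_i\equiv i \pmod N$, so the path is some $p_\xi$. Q.E.D.

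## 4 The Period Matrices

In this section $0<x<1$ is real and $u$ is complex. We assume that $N$ and $\delta$ are prime to $r$.

Adjoin to the affine Weyl group the rotation $\varpi u=(u_2,\dots,u_m,u_1+N)$. It acts on closed paths by moving the base point from $a_0$ to $a_1$. By (2.2), there is a cocycle
$$C_{ww'}(u)=C_w(w'u)C_{w'}(u),\qquad C_{\sigma_i}=\bar R_i(t_i),\qquad C_\varpi=\varpi.$$
Let $y_j$ be the translation $u_j\mapsto u_j+N$. Since $\bar R(t+r)=\bar R(t)$, the *period matrices*
$$M_j(u)=C_{y_j^r}(u)$$
commute. They satisfy $M_{w(j)}(wu)=C_w(u)M_j(u)C_w(u)^{-1}$.

**Theorem 4.1.** *There are integers $n_0,n_1>0$ such that $(M_j^{n_0}-1)^{n_1}=0$ for all $j$.*

### 4.1 $R$-operators

Let the same group act on $c\in\mathbb R^m$, with $\varpi c=(c_2,\dots,c_m,c_1+\delta)$. Let $\mathcal D$ be the ring of finite sums $\sum_wf_w(c)\,w$, with coefficients that are quotients of real-analytic functions.

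The function $\varrho(s)=[s]/\sin(\pi s/r)$ is positive, even and $r$-periodic. Put $\beta(s)=\sqrt{\varrho(s+1)\varrho(s-1)}/\varrho(s)$. With $s=c_i-c_{i+1}$, define
$$\mathsf R_i(t)=\frac{[1][s+t]}{[1-t][s]}-\frac{[t]}{[1-t]}\,\beta(s)\,\frac{\sin(\pi(s+1)/r)}{\sin(\pi s/r)}\,\sigma_i\ \in\mathcal D.\tag{4.1}$$
This is the Shibukawa–Ueno operator [SU, Ko], twisted by the automorphism $\sigma_i\mapsto\sqrt{\varrho(s-1)/\varrho(s+1)}\,\sigma_i$. It satisfies the Yang–Baxter equation, $\mathsf R_i(t)\mathsf R_i(-t)=1$ and $\mathsf R_i(0)=1$. So it defines a cocycle $\mathsf C_w$ and period matrices $\mathsf M_j$ in $\mathcal D$.

Let $e_k$ be the elementary symmetric polynomials, and $y_I=\prod_{i\in I}y_i$.

**Proposition 4.2.** *We have $e_k(\mathsf M_1,\dots,\mathsf M_m)=\sum_{|I|=k}\pm\,y_I^r$, with signs independent of $u$ and $x$.*

*Proof.* Write $S(u)$ for the left side. It satisfies
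$$S(wu)=\mathsf C_w(u)S(u)\mathsf C_w(u)^{-1}.\tag{4.2}$$

*Step 1: the imaginary period.* Put $\omega=\pi i/|\log x|$ and $X_i=e^{2\pi ic_i/r}$. From $[u+\omega]=-e^{-\pi i(2u+\omega)/r}[u]$ we get
$$\mathsf R_i(t+\omega)=e^{-2\pi i/r}X_i^{-1}\mathsf R_i(t)X_{i+1},\qquad \mathsf R_i(t-\omega)=e^{2\pi i/r}X_{i+1}^{-1}\mathsf R_i(t)X_i.$$
Also $\varpi=e^{2\pi i\delta/r}X_m^{-1}\varpi X_1$. So the shift $u_i\mapsto u_i+\omega$ conjugates $\mathsf C_{y_j}$ by $X_i$, up to an $r$-th root of unity. This root disappears in $\mathsf M_j$. Hence the shift sends $S$ to $X_i^{-1}SX_i$.

*Step 2: $S$ has no poles in $u$.* We work on $(\mathbb C/r\mathbb Z)^m$. By Step 1 and (4.2), it suffices to treat generic points of the divisors
$$H_n=\{u_2-u_1=n\},\qquad n\in\mathbb Z/r.$$
Put $\sigma=\sigma_1$ and $\sigma'=\sigma_2\cdots\sigma_{m-1}\varpi$, so that $\sigma'u=(u_2,u_1+N,u_3,\dots)$. Then $y_1=\sigma\sigma'$ and $y_2=\sigma'\sigma$. The element $\sigma'^2$ commutes with $\sigma$.

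The operators $\mathsf C_{\sigma'}^{\pm1}$, and $\mathsf M_j$ for $j\ge3$, do not involve $u_2-u_1$. They are regular along every $H_n$. The operator $\mathsf C_\sigma$ has a simple pole on $H_1$ and is regular on the other $H_n$. Its inverse has a simple pole on $H_{-1}$ only.

Form the graph on $\mathbb Z/r$ with $\sigma$-edges $\{n,-n\}$ and $\sigma'$-edges $\{n,N-n\}$. It is connected because $N$ is prime to $r$. It has a loop at $0$, so it is a path with a loop at each end. The words $y_1^r$ and $y_2^r$ describe walks that traverse each loop once and every other edge twice.

Removing the edge $\{1,-1\}$ leaves two components. Let $\Gamma_0$ be the one containing $0$ and $\Gamma_1$ the other. Let $b=\pm1$ be the endpoint in $\Gamma_0$.

Start such a walk in $\Gamma_1$. It makes a single excursion into $\Gamma_0$. Up to a power of $\sigma'^2$, this excursion is $\sigma w\sigma$ with $w=g^{-1}\sigma g$, where $g$ leads from $b$ to $0$ inside $\Gamma_0$. The element $w$ fixes $H_b$ pointwise. Since $\mathsf R(0)=1$, we have $\mathsf C_w=1$ on $H_b$.

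Let $\varepsilon$ be a local equation of $H_{-b}$, and consider
$$\mathsf C_{\sigma w\sigma}(u)=\mathsf C_\sigma(w\sigma u)\,\mathsf C_w(\sigma u)\,\mathsf C_\sigma(u).$$
Exactly one of the outer factors has a pole, and the pole is simple. The product of the other two factors equals the inverse of that factor up to $O(\varepsilon)$. So the whole product is regular. Thus every $\mathsf M_j$, and hence $S$, is regular along $H_n$ for $n\in\Gamma_1$.

By (4.2), $S$ then has at most a simple pole on $H_b$, and therefore on $H_0$. On $H_0$, the reflection $\sigma$ changes the sign of the local equation, while $\mathsf C_\sigma=1$. So (4.2) shows that the residue equals its negative. Hence $S$ is regular on $H_0$, and by (4.2) on all $H_n$ with $n\in\Gamma_0$.

*Step 3: the coefficients.* Fix a generic real $c$. The coefficient of $w$ in $S$ is entire and $r$-periodic in each $u_i$. Under $u_i\mapsto u_i+\omega$ it is multiplied by $w(X_i)/X_i$, which has modulus one. It is therefore constant, and it vanishes unless $w(X_i)=X_i$ for all $i$.

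So only translations $w=\prod y_i^{n_i}$ with $r\mid\delta n_i$, that is $r\mid n_i$, occur. They satisfy $\sum n_i=rk$. The length $\sum_{i<j}|n_i-n_j|$ of such a $w$ is at least $rk(m-k)$, with equality only if $w=y_J^r$ for some $|J|=k$.

Now $\prod_{i\in I}\mathsf M_i=\mathsf C_{y_I^r}$ is a product along a reduced word of length $rk(m-k)$, and its terms correspond to subwords. Hence only the full word contributes. Its coefficient is the product of the coefficients of the $\sigma_i$ in (4.1). For each pair $i\in I$, $j\notin I$, the arguments $t$ and $s$ run through $r$ terms of progressions with steps $\pm N$ and $\pm\delta$. These are complete systems of residues modulo $r$, so the product telescopes to $\pm1$. Q.E.D.

### 4.2 Proof of Theorem 4.1

Let $B_i$ be the limit of $\mathsf R_i(t)$ as $x\to1$ and then $t\to i\infty$. Its coefficient of the identity is
$$\kappa(s)=-e^{-\pi i(s+1)/r}\,\frac{\sin(\pi/r)}{\sin(\pi s/r)}.$$
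Let $\mathcal O$ be the ring of real-analytic $r$-periodic functions of the differences $c_i-c_j$. The $B_i$ and $\varpi$ satisfy the relations of the affine Hecke algebra, with $(B_i-1)(B_i+e^{-2\pi i/r})=0$. For $f\in\mathcal O$ we have
$$B_if-\sigma_i(f)B_i=\kappa(s)\bigl(f-\sigma_i(f)\bigr)\in\mathcal O,\qquad \varpi f\varpi^{-1}=\varpi(f).\tag{4.3}$$

Let $\mathcal H\subset\mathcal D$ be the algebra generated by $\mathcal O$, the $B_i$ and $\varpi^{\pm1}$. It is a completion of Cherednik's double affine Hecke algebra [C]. The relations above reduce any element to the form $\sum f_wB_w$ with $f_w\in\mathcal O$. The $B_w$ are independent over $\mathcal O$, since $B_w$ has leading term $w$. So these relations are a presentation of $\mathcal H$.

For every $x$ and generic $t$, we have
$$\mathsf R_i(t)=f_t(s)+g_t(s)B_i,\qquad g_t(s)=-e^{\pi i/r}\frac{[t]}{[1-t]}\beta(s).\tag{4.4}$$
Here $f_t\in\mathcal O$, because its two poles at $s=0$ cancel. Thus the elliptic $R$-operators for all $x$ lie in the same algebra $\mathcal H$.

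The functions of closed paths form an $\mathcal H$-module. We let $\mathcal O$ act by evaluation at $c_i=\langle a_{i-1},\epsilon_{\mu_i}\rangle+i/N$, and $B_i$ by the same limit of $\bar R_i(t)$. The Hecke relations follow from (2.2). Relations (4.3) hold because changing $a_i$ interchanges $c_i$ and $c_{i+1}$, and rotating the path acts on the differences as $\varpi$. Comparison with (2.1) shows that (4.4) acts as $\bar R_i(t)$, so $\mathsf M_j$ acts as $M_j$. The $B_i$ act unitarily, since $\bar R_i(t)$ is unitary for imaginary $t$.

In Proposition 4.2, let $x\to1$ and then ${\rm Im}(u_{j+1}-u_j)\to\infty$ for all $j$. Each $\mathsf M_j$ tends to a product $Y_j$ of the $B_i^{\pm1}$ and $\varpi$, and the $Y_j$ commute. The right side does not change. Hence
$$e_k(\mathsf M_1,\dots,\mathsf M_m)=e_k(Y_1,\dots,Y_m)$$
in $\mathcal H$, and therefore on paths. Every eigenvalue of $M_j$ is thus an eigenvalue of one of the unitary operators $Y_i$. By continuity, the characteristic polynomial of $M_j$ is independent of $u$ and $x$.

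At a rational $u$ with non-integral differences, the entries of $h^{-1}M_jh$ are Laurent series in a root of $x$ with integer coefficients. So the characteristic polynomial lies in $\mathbb Z[X]$. Its roots lie on the unit circle, and by Kronecker's theorem they are roots of unity. Q.E.D.

Theorem 4.1 is an identity among theta functions. It therefore holds also for their expansions in $x$.

## 5 Quasi-modularity

### 5.1 Theta series

We keep the assumptions of Section 4 on $N$ and $\delta$.

**Proposition 5.1.** *The space $\mathcal S$ has a basis whose members satisfy $\bar G(p;u)\in h(p)\,\mathcal K$ for all $p$ and all rational $u\in\mathfrak A$.*

*Proof.* Put
$$\vartheta(t)=\sum_n(-1)^nx^{(t+n-1/2)^2},\qquad\Delta(u)=\prod_{i<j}\vartheta(u_j-u_i)^d,$$
with $d$ even. The function $\vartheta$ has simple zeros at the integers, and $\Delta$ is invariant under the affine Weyl group.

By Theorem 4.1, $M_j^{n_0n}$ is a polynomial in $n\in\mathbb Z$. So all the $C_w$ are constant linear combinations of finitely many matrices. Their denominators are products of factors $[n+u_i-u_j]$ with $n\in\mathbb Z$. Choose $d\geq2$ so large that $\Delta$ clears them all.

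For $G\in\mathcal S$, define $\Phi$ on the alcove $w\mathfrak A$ by $\Phi(wu)=\Delta(u)C_w(u)\bar G(u)$. On each alcove, $\Phi$ is $x^{\mathcal Q(u)}$ times a convergent series, where
$$\mathcal Q(u)=\Bigl(d-\frac\alpha N\Bigr)\sum_{i<j}(u_j-u_i)^2$$
is positive definite modulo $(1,\dots,1)$. By (3.1), the series of adjacent alcoves coincide. So there is one series, convergent everywhere. Completing squares, we write
$$\Phi(p;u)=h(p)\sum_{v\in V_p}\phi_p(v)\,x^{\mathcal Q(u+v)}.\tag{5.1}$$
Here $V_p$ is a coset of a rational lattice, fixed by condition 2 of Definition 3.1.

For $n\in\mathbb Z^m$ with $\sum n_j=0$, we have
$$\Phi(u+n_0rNn)=\prod_jM_j^{n_0n_j}\,\Phi(u).$$
By Theorem 4.1, $\Phi$ is killed by all finite differences of a fixed order along this lattice. Translations of $u$ shift the variable $v$ in (5.1). Hence each $\phi_p$ is a polynomial of bounded degree on each coset of a fixed sublattice of finite index.

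Let $\mathcal V$ be the finite dimensional $\mathbb F$-space of all series (5.1) with this property. We use the coefficients of the polynomials as coordinates. An element $\Phi\in\mathcal V$ comes from $\mathcal S$ if and only if

(a) $[1-t_i]\,\Phi(\sigma_iu)=[1]\,W_i(t_i)\Phi(u)$ for all $i$;

(b) $\Phi$ vanishes to order $d$ on $u_j-u_i=n$, for $i<j$ and $0\le n\le N$.

Indeed, (b) says that $\Phi$ is divisible by those linear factors of $\Delta$ which vanish on $\mathfrak A$. The other factors are invertible there.

Both conditions can be tested at rational points, using the derivations $(\log x)^{-1}\partial/\partial u_j$. These derivations multiply the terms of (5.1) by rational polynomials in $u+v$. So all the values that occur are theta series with polynomial coefficients, and lie in $\mathcal K$. The entries of $h^{-1}W_ih$ at rational points also lie in $\mathcal K$.

Thus (a) and (b) are linear equations over $\mathcal K$, and $\mathcal S$ has a basis with coordinates in $\mathcal K$. At a rational point, $\bar G=\Phi/\Delta$ is a quotient of derivatives of $\Phi$ and $\Delta$, by l'Hôpital's rule. Hence its components lie in $h(p)\mathcal K$. Q.E.D.

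### 5.2 Proof of Theorem 2.2

Choose $\delta_1,\delta_2$ such that $\delta=\delta_1+\delta_2$ is prime to $r$, and such that $\delta_1$ lines of rapidity $0$ and $\delta_2$ lines of rapidity $t$ enclose the origin and all the sites on which $\mathcal E$ depends.

Cut each line at a distant point, and make that point a star, one of whose half-lines runs back through the grid. The other half-lines stay away from the grid. By Proposition 2.7, this arrangement computes $\mathbb P_\xi(\mathcal E)$.

Take a disc containing all its tiles. Outside the disc there are $m=\delta N$ half-lines which do not cross. Starting from a region of index $0$, their rapidities form a rational point $u^*\in\mathfrak A$. Place the frame outside the disc. Proposition 3.2 gives
$$\mathbb P_\xi(\mathcal E)=\frac{\mathcal L_{\mathcal E}(G_\xi)}{\mathcal L_{\rm all}(G_\xi)},\qquad \mathcal L_{\mathcal E}(G)=\sum_p\bar G(p;u^*)\,I_{\mathcal E}(p).\tag{5.2}$$
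Here $I_{\mathcal E}(p)$ is the finite partition function inside the disc, with the original weights, boundary heights $p$ and the condition $\mathcal E$. Each boundary region has weight $\sqrt{D_a}$ in it. In $\mathcal L_{\rm all}$ no condition is imposed.

We claim that $I_{\mathcal E}(p)\in h(p)\mathcal K$. Up to a factor in $\mathcal K$, a tile contributes $h(e)$ for each step $e$ around it. It also contributes $\sqrt{D_a}$ at each corner where one step enters and one leaves. An interior step belongs to two tiles. An interior region has an even number of such corners, and a boundary region an odd number. This proves the claim.

So the linear forms $\mathcal L_{\mathcal E}$ take values in $\mathcal K$ on the basis of Proposition 5.1. In particular this holds for the forms $\mathcal L_a$ of the events "the height at the origin is $a$".

The matrix $(\mathbb P_\xi(a))_{\xi,a\in P_{r-1}}$ is $\equiv1$, hence invertible. By Theorem 3.3 and (5.2), the $\mathcal L_a$ with $a\in P_{r-1}$ are a basis of the dual of $\mathcal S$. Therefore $\mathcal L_{\mathcal E}=\sum_ac_a\mathcal L_a$ with $c_a\in\mathcal K$. Substituting in (5.2) proves the first assertion.

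Finally, $\mathbb P_\xi(a)\in\mathcal K$ by Proposition B.1. This proves the second assertion. Q.E.D.

## Appendix A. Proof of (2.5) and Lemma 2.5

For $0<n<r$ we have ${\rm val}[n]=n^2/r-n+r/4$. Hence $D_a$ is $x^{2N\psi(a)}$ times a fixed power of $x$ times an element $\equiv1$. This gives the assertion on regions.

For a path $a\to b\to d$, direct computation gives
$$\psi(a)+\psi(d)-2\psi(b)=\frac kN-\frac sr-\frac1{Nr}.$$
For the other path $a\to b'\to d$, the pair $(k,s)$ is replaced by $(N-k,r-s)$. Thus (2.5) is
$$\widehat W=x^{2t(\psi(a)+\psi(d)-\psi(b)-\psi(b'))\,-\,(t^2/r-t+2t/N-2t/(Nr))}\;W(t).$$

The off-diagonal entries have valuation at least $1-2t/N>0$. For the diagonal entries, we use $r-s\ge N-k+1$. This is an equality if $k=N$. If $k<N$, then $r-s$ is a sum of $N-k$ affine Dynkin labels of $a$. One of these is at least $2$, because the step $\mu$ is allowed.

So $\widehat W_{b,b}\equiv1$ for $k=1$, which is the regular case. For $k\ge2$, the estimate ${\rm val}\,\Theta(x^{2(s+t)})\ge-2\max(0,s+t-r)$ gives
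$${\rm val}\,\widehat W_{b,b}\ge\min\Bigl\{\tfrac{2t}N(k-1),\ 2(N-k+1)\bigl(1-\tfrac tN\bigr)\Bigr\}>0.$$

Around a star, the labels form a permutation $(\mu_1,\dots,\mu_N)$. Put $\Sigma=\frac1r\sum_{i<j}(a_0)_{\mu_i\mu_j}$, and let ${\rm inv}$ be the number of inversions. Up to constants,
$${\rm val}\,h(p)=2N\psi(a_0)+\Sigma+{\rm inv}(\mu),\qquad 2\sum_{i=1}^N\psi(a_i)=2N\psi(a_0)+\Sigma-\frac2N\sum_ii\mu_i.$$
The normalized weight therefore has valuation ${\rm inv}(\mu)+\frac2N\sum i\mu_i+{\rm const}$, and leading coefficient $1$.

Interchanging adjacent entries $\mu_i<\mu_{i+1}$ changes this valuation by $1-2(\mu_{i+1}-\mu_i)/N$. It changes the number of triples in the wrong cyclic order by exactly $N$ times this amount. With a suitable constant, the valuation is therefore $1/N$ times the number of such triples. It vanishes exactly for the cyclic shifts of $(1,\dots,N)$, which are the regular stars. Q.E.D.

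## Appendix B. The One-point Function

The following formula is due to [ABF, JMO2]. We prove it for our definition of $\mathbb P_\xi$, by making Baxter's corner transfer matrix argument [B2] precise over $\mathbb F$. Put $\mathsf q=x^{2N}$ and
$$\chi_{\xi,a}=\sum_{w\in S_N,\ \gamma\in Q}{\rm sgn}(w)\,\mathsf q^{\,|rw(\xi)-(r-1)a+r(r-1)\gamma|^2/(2r(r-1))}\in\mathcal K.$$

**Proposition B.1.** *For $a\in P_r\cap(\xi+Q)$, we have $\mathbb P_\xi(a)=D_a\chi_{\xi,a}\big/\sum_{a'}D_{a'}\chi_{\xi,a'}$, the sum being over the same set. For other $a$, $\mathbb P_\xi(a)=0$.*

*Proof.* Let $X_a(y)=\sum_py^{H(p)}$. The sum is over the infinite paths from $a$ that eventually equal $(\xi+\Lambda_i)_i$, and $H(p)=\sum_{i\ge1}i(k_i-1)$.

*Step 1: cones.* Consider a flat cone of rational total angle $\Omega\ge N$, and geodesic lines avoiding the apex, with normals pointing away from it. Two such lines cross at most once. Section 2.4 applies, with $B$ the apex. Let $F_a(\Omega)$ be the limit of $Z(a)/Z(\xi)$, where $a$ is the height at the apex, whose region weight is omitted.

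Use $k$ tightly spaced families, separated by angles $\theta_1,\dots,\theta_k<N/2$. The proof of Lemma 2.6 allows us to keep only the crossings of neighbouring families. Thus
$$F_a(\Omega)=\lim_{L\to\infty}\frac{{\rm tr}_a\,A_L(\theta_1)\cdots A_L(\theta_k)}{{\rm tr}_\xi\,A_L(\theta_1)\cdots A_L(\theta_k)},$$
where $A_L(\theta)$ is the normalized $L\times L$ corner transfer matrix, and ${\rm tr}_a$ is the trace on paths starting at $a$.

Varying $\theta_1$ shows that $F_a(\Omega)=\sum_nF_{a,n}y^n$, with $y=x^{2\Omega/N}$ and $F_{a,n}\in\mathbb F$. The series is the same for all $\Omega\ge N$. Only $n\ge0$ occur, because ${\rm val}\,F_a(\Omega)\ge0$ for all $\Omega$.

*Step 2: the coefficients.* We show that $\sum F_{a,n}y^n=X_a(y)/X_\xi(y)$. Fix $n_*$ and put $\zeta=x^{2\theta/N}$. Choose $\theta$ so small that ${\rm val}\,\zeta^{n_*+1}<1/4$, and that $A_L(\theta)-{\rm diag}(\zeta^{H(p)})$ has entries of valuation $>1/2$. This is possible uniformly in $L$, by (2.5). Consider the disjoint discs
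$$U_n=\{z:{\rm val}(z\zeta^{-n}-1)\ge\tfrac14\}\quad(0\le n\le n_*),\qquad U_*=\{z:{\rm val}\,z\ge{\rm val}\,\zeta^{n_*+1}\}.$$
By the non-archimedean Rouché theorem, the number of eigenvalues of the block $a$ in $U_n$ is the number of its paths with $H(p)=n$. The other eigenvalues lie in $U_*$. The block $\xi$ has exactly one eigenvalue in $U_0$. Expanding the denominator in a geometric series gives
$$\frac{{\rm tr}_aA_L(\theta)^k}{{\rm tr}_\xi A_L(\theta)^k}=\sum_zm_zz^k,\qquad m_z\in\mathbb Z,$$
with all $z$ in these discs. For $L>n_*$, the sum $\sum_{z\in U_n}m_z$ is the coefficient of $y^n$ in $X_a/X_\xi$.

Fix an integer $k_0\ge N/\theta$. For every $k\ge k_0$, the ratio tends to $\sum_jF_{a,j}\zeta^{jk}$. Hence for every polynomial $f$,
$$\lim_{L\to\infty}\sum_zm_zz^{k_0}f(z)=\sum_jF_{a,j}\zeta^{jk_0}f(\zeta^j).$$
By the non-archimedean Runge theorem, $f$ can approximate $z^{-k_0}$ on $U_n$ and $0$ on the other discs, uniformly. The error on the left is uniform in $L$, since the $m_z$ are integers. So $F_{a,n}$ is the required coefficient.

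*Step 3: the plane.* For $\Omega=N$ we find that $\mathbb P_\xi(a)$ is proportional to $D_ax^{-2N\psi(a)}X_a(x^2)$. Put $\eta_i=1$ if $\mu_i\ge\mu_{i+1}$ and $\eta_i=0$ otherwise, and let $\eta^0_i$ be its ground state value. Summation by parts gives
$$H(p)=N\sum_ii(\eta_i-\eta_i^0)+\langle\rho,\xi-a\rangle.$$
The combinatorial evaluation of the one-dimensional sums in [JMO2] states that
$$\sum_p\mathsf q^{\sum_ii(\eta_i-\eta_i^0)}=\mathsf q^{|a|^2/2r}\,\chi_{\xi,a}\times(\text{a factor independent of }a).$$
Hence $x^{-2N\psi(a)}X_a(x^2)$ is proportional to $\chi_{\xi,a}$. Q.E.D.
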